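\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\L{\mathcal{L}}
\def\s{\mathbb{S}}
\def\B{\mathbb{B}}
\def\e{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{Foliated vector fields and the Lim\'on--Seade theorem\\ on the foliations induced on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a holomorphic foliation with an isolated singularity at $0\in\C^n$, and let $g$ have a non-degenerate minimum at $0$. Lim\'on and Seade proved that if all contacts of the leaves with the level spheres of $g$ are non-degenerate of index $0$, then the singular foliations cut by $\F$ on the small spheres are smoothly equivalent. We give a short proof: near each sphere there is a vector field $X$ that preserves $\F$ and satisfies $Xg=1$. Its construction uses the implicit function theorem and partitions of unity, and no analyticity. We also give short proofs of their results on the polar variety, on the leaves that miss it, and on Fermat foliations.
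\end{abstract}

\section*{Introduction}

Thom \cite{Thom} proposed in 1964 to study a foliation through the critical points of a function along its leaves. Near an isolated singularity of a holomorphic foliation $\F$, the natural choice is a function $g$ like the squared distance to the singular point. Its leafwise critical points are the contacts of the leaves with the spheres $g=\e$, and they form the \emph{polar variety} $M$. This approach was developed by G\'omez-Mont, Seade and Verjovsky \cite{GSV} for vector fields, by Ito and Sc\'ardua \cite{IS} in codimension one, and by Lim\'on and Seade \cite{LS} in every dimension. See \cite{IS2} for recent work on saddle contacts.

The theorem of \cite{LS} that is our main object describes how the foliation $\F_\e$ cut on the sphere $g=\e$ varies with $\e$: \emph{if every contact is non-degenerate of index $0$, then the $\F_\e$ are all smoothly equivalent}. This is \cite[Theorem 5.1]{LS}, and Theorem \ref{t:spheres} below. The one-dimensional case comes from \cite{GSV}.

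The proof in \cite{LS} first uses Whitney stratifications and Verdier's Bertini--Sard theorem to make $M$ transversal to the small spheres. It then builds tubes around $M$ in two spheres, and fibres them by discs filled with spherical leaves. The equivalence is defined in three pieces, which must be fitted together: outside the tubes, on their cores, and on the discs.

Here the equivalence is the flow of one vector field $X=Y+V$. The field $Y$ preserves $\F$ and satisfies $Yg=1$ along $M$. The field $V$ is tangent to the leaves and removes the error $1-Yg$. Each is a sum of explicit local fields. There are no stratifications, tubes or normal forms, and no diffeomorphisms to glue. We do not even have to make $X$ tangent to $M$, since a flow that preserves $\F$ and $dg$ preserves their contacts. The argument needs only smoothness, so the analyticity assumptions of \cite{LS} disappear.

Replacing the search for a diffeomorphism by a linear equation for a vector field is the homotopy method of Moser \cite{Moser} and Mather \cite{Mather}. The division step that produces $V$ is familiar from Palais' proof of the Morse lemma \cite{Palais}. The geometric fact behind $Y$, that near a minimum the sublevel sets of a leaf are small and compact, is already used in \cite{LS}. What is added here is that this fact allows a foliation-preserving vector field to be extended by zero.

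Section \ref{s:polar} proves the characterization of non-degenerate contacts \cite[Theorem 2.1]{LS} and the resulting description of $M$. Sections \ref{s:leaves} and \ref{s:fermat} give short proofs of \cite[Theorems 4.3(1) and 6.4]{LS}. The proof of the main theorem, in Section \ref{s:spheres}, is independent of these two sections. No result of \cite{LS} is used anywhere.

\section{Definitions and an example}\label{s:def}

Let $\F$ be a holomorphic foliation of dimension $d$, $1\le d<n$, on a neighbourhood $\U$ of $0\in\C^n$, singular only at $0$. Let $g$ be a smooth function with a non-degenerate minimum $g(0)=0$. We take $\U$ small enough that $g:\U\to[0,\e_0)$ is proper and has no other critical point. Put
$$\s_\e=\{g=\e\},\qquad \B_\e=\{g\le\e\}\qquad(0<\e<\e_0).$$

A \emph{foliated chart} on $\U\setminus\{0\}$ is a system of real coordinates $(x,y)\in\R^{2d}\times\R^{2n-2d}$ in which the plaques are the sets $y=\text{const}$. In such a chart we write
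$$\xi=(\xi_1,\dots,\xi_{2d}),\qquad \xi_i=\partial g/\partial x_i .$$

\begin{definition}
A \emph{contact} is a point $p\neq0$ where $dg$ vanishes on $T_p\F$, that is, where $\xi=0$. The contacts form a set $M^*$, and $M=M^*\cup\{0\}$ is the \emph{polar variety}. A contact is \emph{non-degenerate} if the leafwise Hessian $\partial\xi/\partial x$ is invertible there, and its \emph{index} is the index of this Hessian. If all contacts are non-degenerate, $\F$ \emph{carries the Morse structure} of $g$.
\end{definition}

As in \cite{LS}, we call $M^*$ a \emph{reduced submanifold of codimension $2d$} if its equations $\xi=0$ have rank $2d$ at each of its points. The set $M_\e=M\cap\s_\e$ is compact. On $\s_\e\setminus M_\e$ the distribution $T\F\cap\ker dg$ defines a foliation $\F_\e$, and we regard $M_\e$ as its singular set.

\begin{definition}
A smooth vector field is \emph{foliated} if in foliated charts it has, locally, the form $a(x,y)\cdot\partial_x+b(y)\cdot\partial_y$.
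\end{definition}

This standard condition can be checked in any one chart at each point, because changes of chart have the form $(x'(x,y),y'(y))$. Sums of foliated fields are foliated, and so are fields tangent to $\F$. The flow of a foliated field preserves $T\F$, because the equation $\dot y=b(y)$ does not involve $x$.

\begin{example}\label{ex}
Let $\F$ be generated by $(z_1,-z_2)$ on $\C^2$, and let $g=|z_1|^2+|z_2|^2+\re z_1^3$. Parametrize the leaf through $z$ by $(e^wz_1,e^{-w}z_2)$ and differentiate at $w=0$. The contacts are given by
$$\im z_1^3=0,\qquad |z_2|^2=|z_1|^2+\tfrac32\re z_1^3 ,$$
and the Hessian there is diagonal, with entries $4|z|^2+9\re z_1^3$ and $-9\re z_1^3$. So near $0$ all contacts are non-degenerate. The index is $1$ where $z_1^3>0$ and $0$ where $z_1^3<0$.
\end{example}

\section{Non-degenerate contacts and the polar variety}\label{s:polar}

\begin{theorem}\label{t:polar}
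The foliation $\F$ carries the Morse structure of $g$ if and only if $M^*$ is a reduced submanifold of codimension $2d$, everywhere transversal to $\F$. In that case $M^*$ is transversal to every $\s_\e$, it has finitely many connected components, and the index is constant on each of them.
\end{theorem}

\begin{proof}
The Hessian at $p\in M^*$ is the restriction of $d\xi_p:\R^{2n}\to\R^{2d}$ to the $2d$-dimensional space $T_p\F$. It is invertible exactly when $d\xi_p$ is onto and its kernel is complementary to $T_p\F$. This is the equivalence.

Now $\R^{2n}=T_p\F\oplus T_pM^*$, and $dg_p\neq0$ vanishes on the first summand, so it does not vanish on the second. Thus $g:M^*\to(0,\e_0)$ is a proper submersion. Hence $M^*\cong M_\e\times(0,\e_0)$, which has finitely many components. Finally, the index of a continuous family of non-degenerate forms is locally constant.
\end{proof}

\begin{remark}
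The first paragraph condenses the linear algebra of \cite{LS}; compare \cite{Bertelson,IS}. In codimension one, transversality to the spheres is deduced from transversality to $\F$ in \cite{IS}.

In \cite[Theorem 3.3]{LS} the index is said to be constant on each \emph{irreducible} component of $M$. This should be read as a statement about the connected components of $M^*$. In Example \ref{ex}, the component $\{z_1=s\in\R,\ |z_2|^2=s^2+\frac32s^3\}$ is analytically a quadratic cone, hence irreducible, and its two nappes have different indices.
\end{remark}

The next lemma is all that the main theorem needs from this section.

\begin{lemma}\label{l:box}
A non-degenerate contact $p$ is the centre of a product $D\times T$ of closed balls in a foliated chart, such that $M\cap(D\times T)$ is the graph of a smooth map $T\to\operatorname{int}D$, and $\partial g/\partial y_1$ does not vanish on $D\times T$. Any sufficiently small $D$ will do, followed by any sufficiently small $T$.
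\end{lemma}

\begin{proof}
The implicit function theorem solves $\xi=0$ for $x$ in terms of $y$. Since $dg_p\ne0$ and $\xi(p)=0$, some $\partial g/\partial y_i$ is non-zero at $p$, and we renumber so that $i=1$.
\end{proof}

We call $D\times T$ a \emph{box} at $p$.

\section{The leaves that miss the polar variety}\label{s:leaves}

A leaf in $\B_\e$ means a path component, in the leaf topology, of the part of a leaf that lies in $\B_\e$.

\begin{theorem}
Suppose that $\F$ carries the Morse structure of $g$, and let $\L$ be a leaf in $\B_\e$ disjoint from $M$. The gradient lines of $g|_\L$, parametrized by $g$, give a diffeomorphism $(\L\cap\s_\e)\times(0,\e]\to\L$, and each of them tends to $0$. So the union of these leaves is a foliated cone with its vertex removed.
\end{theorem}

\begin{proof}
Let $\nabla_\F g$ be the leafwise gradient. Let $\gamma$ be a maximal integral curve of $\nabla_\F g/|\nabla_\F g|^2$ in $\U\setminus M$ through a point of $\L$, with $g(\gamma(t))=t$. It suffices to show that $\gamma$ is defined on $(0,\e]$.

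Otherwise its open interval of definition has an endpoint $c\in(0,\e]$. As $t\to c$, the curve leaves every compact subset of $\U\setminus M$. So it accumulates at some $p\in M_c$, and only at points of $M_c$. Take a box $D\times T$ at $p$. For $t$ near $c$, the curve avoids the compact set $\partial D\times T\subset\U\setminus M$, so once it enters the box it stays in a single plaque. That plaque contains just one contact, so $\gamma(t)\to p$ inside it. Hence $p\in\L$, a contradiction.
\end{proof}

The Euler characteristic formula for compact leaves, \cite[Theorem 4.3(2)]{LS}, is ordinary Morse theory on the leaf, and we have nothing to add to it.

\section{The foliations on the spheres}\label{s:spheres}

We come to the main theorem.

\begin{theorem}\label{t:spheres}
Suppose that every contact is non-degenerate of index $0$. Then for all $\e,\e'\in(0,\e_0)$ there is a diffeomorphism $\s_\e\to\s_{\e'}$ that maps $M_\e$ onto $M_{\e'}$ and the leaves of $\F_\e$ onto those of $\F_{\e'}$.
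\end{theorem}

Fix $c\in(0,\e_0)$. We look for a foliated field $X$ with $Xg=1$ on a thin shell $W=\{|g-c|<\delta\}$ around $\s_c$. The first lemma solves this equation along $M$.

\begin{lemma}\label{l:Y}
For small $\delta>0$ there is a foliated vector field $Y$ on $W$ with $Yg=1$ on $M\cap W$.
\end{lemma}

\begin{proof}
Each $p\in M_c$ is a strict local minimum of $g$ on its plaque. So in Lemma \ref{l:box} we can choose $D$ with $g>c$ on $\partial D\times\{0\}$, and then $T$ with
\begin{equation}\label{e:side}
g>c\quad\text{on }\partial D\times T .
\end{equation}
Cover $M_c$ by the interiors of finitely many such boxes $D_j\times T_j$. Choose smooth functions $\rho_j$ on $M^*$, each compactly supported in the interior of its box, with $\sum\rho_j=1$ near $M_c$. By compactness, for small $\delta$ we have $\sum\rho_j=1$ on $M\cap W$, and $W$ misses every $\partial D_j\times T_j$.

In the $j$th box $M$ is a graph over $T_j$. So the function $\rho_j/(\partial g/\partial y_1)$ on $M$ can be written as $b_j(y)$, with $b_j$ compactly supported in $\operatorname{int}T_j$. Put
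$$Y_j=b_j(y)\,\frac{\partial}{\partial y_1}\quad\text{in the box},\qquad Y_j=0\quad\text{outside it}.$$
The shell meets the boundary of the box only in $D_j\times\partial T_j$, and $Y_j$ vanishes near that set. Hence $Y_j$ is smooth and foliated on $W$. Since $Y_jg=\rho_j$ on $M\cap W$, the sum $Y=\sum Y_j$ is as required.
\end{proof}

The second lemma removes the error.

\begin{lemma}\label{l:V}
Every smooth function $u$ on $W$ that vanishes on $M\cap W$ equals $Vg$ for some smooth vector field $V$ tangent to $\F$.
\end{lemma}

\begin{proof}
By a partition of unity it suffices to find $V$ locally. In a foliated chart this means writing $u=\sum a_i\xi_i$, for then $V=\sum a_i\,\partial/\partial x_i$ works. Near a point outside $M$, some $\xi_i$ is non-zero and we divide by it. Near a point of $M$, non-degeneracy makes $(\xi,y)$ a system of coordinates, in which $u(0,y)=0$. There we take $a_i=\int_0^1\frac{\partial u}{\partial\xi_i}(t\xi,y)\,dt$.
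\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spheres}]
Take $Y$ from Lemma \ref{l:Y}, and $V$ from Lemma \ref{l:V} with $u=1-Yg$. Then $X=Y+V$ is foliated and $Xg=1$. Its flow satisfies $g\circ\varphi_t=g+t$. Since $g$ is proper, the orbits exist as long as $g+t$ stays in $(c-\delta,c+\delta)$.

So for $|t|<\delta$ the map $\varphi_t$ is defined near $\s_c$ and takes $\s_c$ diffeomorphically onto $\s_{c+t}$. It preserves $T\F$ and $dg$. It therefore preserves the set $M^*$ where $T\F\subset\ker dg$, and the distribution $T\F\cap\ker dg$ outside that set. Thus $(\s_c,\F_c,M_c)$ is equivalent to $(\s_{c+t},\F_{c+t},M_{c+t})$. The equivalence class is then locally constant in $c$, hence constant on $(0,\e_0)$.
\end{proof}

\begin{remark}
The index enters only through \eqref{e:side}. At a saddle the plaque reaches $\partial D\times T$ without leaving the shell, and $Y_j$ cannot be extended by zero. The complex structure is not used at all. The proof applies unchanged to any proper submersion from a smooth foliated manifold to an open interval whose leafwise critical points are non-degenerate minima.
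\end{remark}

\section{Fermat foliations}\label{s:fermat}

In \cite{LS} the following theorem is obtained by checking the smoothness and the transversality of $M^*$ separately. It is quicker to compute the Hessian with a Lagrange multiplier, in the manner of \cite{AF}, and this also gives the index.

\begin{theorem}
Let $\F$ be given by the fibres of $f=\sum\lambda_jz_j^k$, with $k>2$ and all $\lambda_j\ne0$, and let $g=\sum|z_j|^2$. Then $M$ is a finite union of complex lines and every contact is non-degenerate. A contact with exactly $m$ non-zero coordinates has index $m-1$.
\end{theorem}

\begin{proof}
A point $z\ne0$ is a contact if and only if, for some $\mu\in\C^*$,
\begin{equation}\label{e:lagr}
\bar z_j=\mu k\lambda_jz_j^{k-1}\qquad\text{for all }j.
\end{equation}
This condition is invariant under scaling $z$. If $z_l=1$ it reads $\bar z_j=(\lambda_j/\lambda_l)z_j^{k-1}$, which has $k+1$ solutions for each $j\neq l$. So $M$ is a finite union of lines.

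On the leaf through a contact $z$, the function $g$ differs by a constant from $g-2\re(\mu f)$, which by \eqref{e:lagr} is critical at $z$ in $\C^n$. So the leafwise Hessian is, up to a factor $2$, the restriction to $T_z\F=\{\sum\bar z_jv_j=0\}$ of the quadratic term of this function. Let $J=\{j:z_j\ne0\}$. Using \eqref{e:lagr} and $k>2$, that term is
$$|v|^2-(k-1)\re\sum_{j\in J}\frac{\bar z_j}{z_j}\,v_j^2 .$$
For $j\in J$ write $v_j=(s_j+it_j)\,z_j/|z_j|$ with $s_j,t_j$ real. The form becomes
$$(2-k)|s|^2+k|t|^2+\sum_{j\notin J}|v_j|^2 ,$$
and $T_z\F$ is given by the two separate equations $\sum_J|z_j|s_j=0$ and $\sum_J|z_j|t_j=0$. The restriction is therefore non-degenerate, of index $|J|-1$.
\end{proof}

\end{document}
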